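# Exponential Thermalization and Sharp Heating Times in Kicked Ising Models with a Noisy Period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kicked Ising models in which the time between kicks fluctuates. The noise is a single random number per cycle, shared by all spins. We prove that on the infinite lattice, in any dimension, all infinite-temperature correlations decay exponentially at a rate of at least $c\,\delta^2\varepsilon^2$, where $\varepsilon$ is the kick strength and $\delta$ the noise strength. This holds for integrable and nonintegrable drives at any frequency, without an ergodicity assumption. At fixed noise, the high-temperature heating time is of order $\varepsilon^{-2}$. For the Ising drive without quantum fluctuations at a nonresonant period, it is of order $(\delta\varepsilon)^{-2}$, even for noise as weak as an arbitrary power of $\varepsilon$. For chains, we also derive Fermi's Golden Rule for the initial heating rate at every temperature, and prove that high-temperature Gibbs states relax exponentially to infinite temperature.

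## I. Introduction

Periodic driving can give a many-body system properties that it lacks in equilibrium, but only until the system has absorbed too much energy. The lifetime of the intervening prethermal plateau is therefore a basic quantity in Floquet physics. At high frequency it is at least exponentially long [2,3].

Fleckenstein and Bukov [1] studied plateaus at intermediate and low frequencies, in Ising chains subject to weak kicks of strength $\varepsilon$. They simulated up to about twenty spins. For the mixed-field and transverse-field chains they found heating times proportional to $\varepsilon^{-2}$, almost unaffected by noise in the drive period. For the Ising chain without quantum fluctuations, the heating time was very sensitive to this noise, and its dependence on $\varepsilon$ ranged from an exponential to an anomalous power law. They also observed that very weak noise restores ergodicity.

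Rigorous work on such drives has concentrated on showing that heating is slow. For weak periodic perturbations of commuting Hamiltonians, De Roeck and Verreet proved a stretched-exponential lower bound on the lifetime under a Diophantine condition [4]. There are related bounds for quasiperiodic and random drives [5,6]. These results do not show that the plateau ever ends. Golden Rule rates agree well with simulations [7,8], and lifetimes inversely proportional to the variance of the timing noise have been found for free fermions [9] and numerically in a Hubbard chain [10].

Proofs of relaxation exist in other settings. Global random controls randomize finite systems [11,12], but those theorems do not give a rate independent of the size. The known gaps of random circuits [13,14] use independent randomness in each gate. Dual-unitary circuits have exactly computable correlations [15], but require strong, finely tuned kicks.

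Here we bound the heating time from both sides in the thermodynamic limit, for the three Hamiltonians of Ref. [1]. We know of no published proof of a size-independent relaxation rate for these interacting drives.

## II. Summary of the Main Results

Our main result, Theorem 1, is a spectral gap for the noise-averaged evolution of operators on $\mathbb Z^d$. The gap is at least $c\,\delta^2\varepsilon^2$ and is uniform in the number of replicas. It therefore also controls individual noise realizations.

Theorem 2 shows that the bound is sharp. Let $\ell_*$ be the number of cycles needed to heat halfway to infinite temperature from a high-temperature state. Then

$$
\ell_*\asymp\varepsilon^{-2}
$$

for all three drives at fixed noise, where $\asymp$ means that the ratio is bounded above and below by positive constants. For the drive without quantum fluctuations at a nonresonant period,

$$
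\ell_*\asymp(\delta\varepsilon)^{-2}\qquad\text{if }\delta\ge\varepsilon^{n},
$$

for any fixed $n$. Thus the anomalous laws fitted in Ref. [1] do not describe $\ell_*$ as $\varepsilon\to0$ at fixed nonzero noise.

Theorems 3 and 4 concern chains prepared in a Gibbs state. The first gives the exact initial heating rate on the time scale $\varepsilon^{-2}$, at any temperature. The second gives complete exponential relaxation at sufficiently high temperature.

The new ingredient is an operator inequality at the front of a spreading operator. It draws on several older ideas:

- The ends of Pauli strings have been used to describe operator spreading [16] and to exclude local conserved charges [17].
- We compare three Clifford cellular automata [18] by an argument modeled on the Margulis and Gabber–Galil expanders [19].
- The comparison gives a positive commutator in the spirit of Mourre [20], which we convert into decay with a modified norm, as in hypocoercivity [21].

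Section III defines the drives. Section IV proves the gap, and Sec. V treats the heating rates. The appendices contain the technical estimates and the extension to the symmetric three-step drive.

## III. Kicked Ising Drives with a Noisy Period

Consider spins $1/2$ on $\mathbb Z^d$. For $a\in\{x,y,z\}$ put

$$
M_a=\sum_j\sigma^a_j,\qquad S_a=\sum_{\langle ij\rangle}\sigma^a_i\sigma^a_j .
$$

The kick is generated by $V=M_x$. The Hamiltonian $H$ is one of

$$
H_1=JS_z+h_zM_z+h_xM_x,\qquad H_2=JS_x+h_zM_z,\qquad H_3=JS_z+h_zM_z,
$$

with $J\neq0$ and $h_z\ne0$. One cycle is

$$
U(s)=e^{-isH}e^{-i\varepsilon V}.\tag{1}
$$

The durations $s_1,s_2,\dots$ are independent and uniform on $[\tau-\delta,\tau+\delta]$. We assume $0<\varepsilon\le1$ and $0<\delta\le\min(1,\tau)$. Reference [1] uses both this two-step form and a symmetric form, which we treat in App. D.

The positive constants $c,C$ depend only on $d$, $\tau$ and the couplings, unless a subscript indicates otherwise. They are locally uniform in $\tau$, so $\tau$ may also vary with $\varepsilon$, as it does in Ref. [1].

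Let $\mathcal H$ be the real Hilbert space with the finite, nonidentity Pauli strings as an orthonormal basis. Its inner product is the normalized trace, $\langle A,O\rangle=\operatorname{tr}(AO)$, and its norm is $\|O\|$. The operator norm of an observable is written $\|O\|_\infty$.

Let $\mathfrak g$ be the Lie algebra of translation-invariant sums $A=\sum_xa_x$, where $a_x$ is Hermitian, traceless and supported in the cube of some radius $r$ about $x$. We call $r$ the range and $\|a_0\|_\infty$ the strength. The map $\mathcal L_A=i[A,\,\cdot\,]$ generates an orthogonal group on $\mathcal H$, and local observables form a core for it [24]. Define

$$
T_t=e^{t\mathcal L_H},\qquad K=e^{\varepsilon\mathcal L_V},\qquad \mathcal U_s=KT_s .
$$

After $\ell$ cycles an observable becomes $O(\ell)=\mathcal U_{s_1}\cdots\mathcal U_{s_\ell}O$. The averaged cycle for $q$ replicas is $\Phi_q=\mathbb E\,\mathcal U_s^{\otimes q}$. We write $\Phi=\Phi_1=K\overline T$, where $\overline T=\mathbb E\,T_s$. On a spectral component $\mathcal L_H=i\nu$, the map $\overline T$ multiplies by

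$$
\varphi(\nu)=e^{i\tau\nu}\,\frac{\sin\delta\nu}{\delta\nu},\qquad 1-|\varphi(\nu)|^2\ge\tfrac14\min(\delta^2\nu^2,1).\tag{2}
$$

Finally, let $\Pi_n$ project onto the strings supported in $[-n,n]^d$. We use the Lieb–Robinson bound in the following form [23]. For each $\mu>0$ and each $a$ supported in $[-r,r]^d$,

$$
\|(1-\Pi_n)T_ta\|_\infty\le C_\mu(1+r)^d\|a\|_\infty\,e^{-\mu(n-r-v_\mu|t|)} .\tag{3}
$$

It also holds with kicks inserted and uniformly on finite tori. The same estimate bounds the effect of changing the dynamics outside $[-n,n]^d$.

## IV. Exponential Relaxation for Integrable and Nonintegrable Drives

**Theorem 1.** *For each of the three drives, in every dimension, and for all $q\ge1$ and $\ell\ge0$,*

$$
\|\Phi_q^\ell\|\le2e^{-\Gamma\ell},\qquad\Gamma=c\,\delta^2\varepsilon^2 .
$$

The noise damps any operator that changes under $H$. We show that an operator which hardly changes under $H$ must have a front that the kicks deform steadily. The quantity measuring this deformation is bounded, so the operator cannot escape damping for long.

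### A. The Operator Front

For a symmetric matrix $F$ in the Pauli basis and $A\in\mathfrak g$, set

$$
\partial_AF=[F,\mathcal L_A].
$$

This is again a symmetric matrix. It is well defined because $\mathcal L_A$ has finitely many entries in each row and column. We call a bounded symmetric $F$ *smooth* if, for each $k\geq1$, there is a constant $C_k$ such that

$$
\|\partial_{A_k}\cdots\partial_{A_1}F\|\le C_ke^{C_kr}\tag{4}
$$

for all $A_i\in\mathfrak g$ of range at most $r$ and strength at most one.

If $F$ is smooth, so is $\partial_AF$. Since local observables are a core, we also have

$$
e^{-t\mathcal L_A}Fe^{t\mathcal L_A}-F=\int_0^te^{-u\mathcal L_A}(\partial_AF)\,e^{u\mathcal L_A}\,du .\tag{5}
$$

Conjugation by $\mathcal W=K^{\pm1}$ or $\mathcal W=e^{t\mathcal L_{S_a}}$ preserves smoothness. Indeed, $\partial_A(\mathcal W^TF\mathcal W)=\mathcal W^T(\partial_{\mathcal WA}F)\mathcal W$, and $\mathcal W$ preserves the strength and increases the range by at most one.

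Fix $\lambda=100d$. For a string $P$ define

$$
W(P)=\sum_{x\in\operatorname{supp}P}\lambda^{x_1},\qquad R(P)=\ln W(P),
$$

where $x_1$ is the first coordinate of $x$. We regard $W$ and $R$ as diagonal matrices. The quantity $R/\ln\lambda$ is a softened position of the right end of the string. Although $R$ is unbounded, it satisfies Eq. (4) for every $k\ge1$, as shown in App. A. Hence $\partial_AR$ is smooth.

**Lemma 1.** *There are smooth $F_x,F_y,F_z$ such that*

$$
\sum_a\partial_{S_a}F_a\ge1 .\tag{6}
$$

*Proof.* Up to a phase, each of the maps $e^{\pm\frac\pi4\mathcal L_{S_a}}$ multiplies $P$ by all the bond operators $\sigma^a_i\sigma^a_j$ that anticommute with $P$. Call the resulting string $P^a$. Then $(P^a)^a=P$.

Every site in the support of $P^a$ belongs to, or neighbors, the support of $P$. Thus $W(P^a)\le(\lambda+2d)W(P)\le2\lambda W(P)$. Applying this to $P^a$ gives

$$
W(P^a)\ge\frac{W(P)}{2\lambda}.\tag{7}
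$$

Call $x\in\operatorname{supp}P$ *exposed* if $P$ is the identity at $x+e_1$ and at all neighbors of $x+e_1$ other than $x$. These $2d$ sites have first coordinate at least $x_1+1$. Assign each unexposed site to a support site that prevents it from being exposed. Each support site receives at most $2d$ assignments, so the unexposed sites have total weight at most $2dW(P)/\lambda\le W(P)/4$.

Consequently, for some letter $b\in\{x,y,z\}$, the exposed sites carrying $\sigma^b$ have weight at least $W(P)/4$. Let $x$ be such a site and let $a\ne b$. Exactly one bond operator at $x+e_1$ anticommutes with $P$, so $x+e_1\in\operatorname{supp}P^a$. Therefore $W(P^a)\ge\lambda W(P)/4$ for both $a\neq b$. Using Eq. (7) for $a=b$, we obtain

$$
\sum_a\big[R(P^a)-R(P)\big]\ge\ln\frac\lambda{32}\ge1 .\tag{8}
$$

Now put $R_a(t)=e^{-t\mathcal L_{S_a}}Re^{t\mathcal L_{S_a}}$ and define the smooth operator

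$$
F_a=\frac12\int_{-\pi/4}^{\pi/4}\Big(\frac\pi4-|t|\Big)\,e^{-t\mathcal L_{S_a}}(\partial_{S_a}R)\,e^{t\mathcal L_{S_a}}\,dt .
$$

The orbit of a string under $e^{t\mathcal L_{S_a}}$ lies in a finite-dimensional space, so we may differentiate matrix elements freely. Integration by parts gives

$$
\partial_{S_a}F_a=\frac12\int_{-\pi/4}^{\pi/4}\Big(\frac\pi4-|t|\Big)R_a''(t)\,dt=\frac{R_a(\pi/4)+R_a(-\pi/4)}2-R .
$$

This matrix is diagonal, with entries $R(P^a)-R(P)$. Equation (8) completes the proof. ∎

### B. From the Ising Couplings to the Drive

The drive does not implement the three Clifford maps. Nevertheless, Eq. (6) can be rewritten exactly in terms of $H$ and the kick.

**Lemma 2.** *For every $\varepsilon\in(0,1]$ there are smooth $F,G$ such that*

$$
\partial_HF+\frac{K^TGK-G}{\varepsilon}\ge1 .\tag{9}
$$

*The norms $\|F\|$, $\|\partial_H^2F\|$ and $\|G\|$ are bounded uniformly in $\varepsilon$.*

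*Proof.* For all three Hamiltonians, direct computation gives

$$
\mathcal L_V(\mathcal L_V^2+16)H=24h_zM_y .
$$

The Lie algebra generated by $H$ and $V$ therefore contains $M_x$, $M_y$ and $M_z$. Subtracting the fields from $H$ gives one of the $S_a$. The other two follow from $\mathcal L_{M_a}^2S_b=8(S_c-S_b)$, valid for distinct $a,b,c$.

The Jacobi identity reads

$$
\partial_{i[A,B]}F=\partial_B(\partial_AF)-\partial_A(\partial_BF).\tag{10}
$$

Applying it repeatedly to Eq. (6) produces smooth $F_0,G_0$, independent of $\varepsilon$, with

$$
\partial_HF_0+\partial_VG_0\ge1 .\tag{11}
$$

By Eq. (5), $(K^TG_0K-G_0)/\varepsilon=\partial_VG_0+O(\varepsilon)$ in norm. So $F=2F_0$ and $G=2G_0$ satisfy Eq. (9) for all $\varepsilon$ below some $\varepsilon_0>0$.

For $\varepsilon\in[\varepsilon_0,1]$, let $\mathfrak b$ consist of those $A\in\mathfrak g$ for which every $\partial_AB$, with $B$ smooth, can be written as $\partial_HF+K^TGK-G$ with smooth $F,G$. This space contains $H$ and is a Lie algebra by Eq. (10).

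It is also invariant under $K$. Indeed, $\partial_{KA}B=KXK^T$ with $X=\partial_A(K^TBK)$, and $X-KXK^T=K^TGK-G$ for $G=KXK^T$.

The polynomial $(K-1)(K^2-2\cos(4\varepsilon)K+1)$ annihilates $M_x$, $S_x$ and $S_z$. On the plane spanned by $M_y$ and $M_z$, the map $K$ is a rotation by $2\varepsilon\in(0,2\pi/3)$, so the polynomial is invertible there. Applied to $H$, it gives a nonzero vector in that plane. This vector and its image under $K$ span the plane.

Hence $\mathfrak b$ contains all the $M_a$ and, as before, all the $S_a$. Equation (9) follows from Lemma 1. The coefficients in this finite construction are continuous on $[\varepsilon_0,1]$, which gives the uniform bounds. ∎

### C. Proof of Theorem 1

Write $\langle F\rangle_O=\langle O,FO\rangle$. Fix $O\in\mathcal H$ and put

$$
O'=\Phi O,\qquad \eta^2=\|O\|^2-\|O'\|^2=\|O\|^2-\|\overline TO\|^2 .
$$

We have $|e^{it\nu}-1|\le\max(|t|/\delta,2)\min(\delta|\nu|,1)$. The spectral theorem and Eq. (2) thus give

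$$
\|T_tO-O\|\le\frac{C\eta}\delta\quad(|t|\le\tau+1),\qquad\|\overline TO-O\|\le\frac{C\eta}\delta .\tag{12}
$$

Take $F,G$ from Lemma 2. Choose $t_0\in(0,1]$, independent of $\varepsilon$, such that $t_0\|\partial_H^2F\|\le1$. Taylor's formula and Eq. (12) imply

$$
\langle\partial_HF\rangle_O\le\frac{\langle F\rangle_{T_{t_0}O}-\langle F\rangle_O}{t_0}+\frac12\|O\|^2\le\frac{C\eta}\delta\|O\|+\frac12\|O\|^2 .
$$

Since $\|KO-O'\|=\|O-\overline TO\|$, we also have

$$
\langle K^TGK\rangle_O\le\langle G\rangle_{O'}+\frac{C\eta}\delta\|O\| .
$$

Inserting both estimates into Eq. (9) gives, for some constant $b\ge1$,

$$
\frac12\|O\|^2\le\frac{\langle G\rangle_{O'}-\langle G\rangle_O}\varepsilon+\frac{b\,\eta}{\delta\varepsilon}\|O\| .\tag{13}
$$

Increase $b$ so that $b^2\ge2\|G\|$. Set $\kappa=\delta^2\varepsilon^2/b^2$ and define

$$
\mathcal N(O)=\|O\|^2-\frac\kappa\varepsilon\langle G\rangle_O .
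$$

Then $\frac12\|O\|^2\le\mathcal N(O)\le\frac32\|O\|^2$. The last term of Eq. (13) is at most $\frac14\|O\|^2+\eta^2/\kappa$. Rearranging,

$$
\mathcal N(O')\le\mathcal N(O)-\frac\kappa4\|O\|^2\le\Big(1-\frac\kappa6\Big)\mathcal N(O).
$$

Iteration gives $\|\Phi^\ell O\|^2\le3e^{-\kappa\ell/6}\|O\|^2$. This is the claim for $q=1$, with $\Gamma=\kappa/12$.

For general $q$, use $T_t^{\otimes q}$ and $K^{\otimes q}$, and let $F$ and $G$ act on the first replica. Equations (5), (9) and (12) hold with the same constants, so the proof is unchanged. ∎

### D. Single Realizations and Finite Systems

Applying Theorem 1 to $O\otimes O$ gives, for all $A,O\in\mathcal H$,

$$
\mathbb E\,\langle A,O(\ell)\rangle^2\le2e^{-\Gamma\ell}\|A\|^2\|O\|^2 .\tag{14}
$$

By the Borel–Cantelli lemma, almost every noise realization satisfies $|\langle A,O(\ell)\rangle|\le e^{-\Gamma\ell/3}$ for all large $\ell$.

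Now let $O$ be local, and consider a torus of side $L$. For $\ell\le cL$, Eq. (3) shows that $O(\ell)$ differs from its infinite-volume counterpart by at most $C_Oe^{-cL}$. At later times the norm of $\Phi_2^\ell(O\otimes O)$ cannot increase. Hence, on the torus,

$$
\mathbb E\,\langle A,O(\ell)\rangle^2\le C_O\|A\|^2e^{-\Gamma\min(\ell,\,cL)} .
$$

Any memory left in these correlations at late times is exponentially small in $L$. This is a quantitative counterpart of the reduction of finite-size effects observed in Ref. [1].

## V. Heating Rates

We measure heating at high temperature by

$$
\mathcal C(\ell)=\lim_{L\to\infty}\frac{\langle H,\Phi^\ell H\rangle}{\langle H,H\rangle},\qquad\ell_*=\min\{\ell:\mathcal C(\ell)\le\tfrac12\}.
$$

On a finite torus, the quotient is the $\beta\to0$ limit of the mean energy after $\ell$ cycles divided by the initial Gibbs energy. Thus $1-\mathcal C$ corresponds to the rescaled absorbed energy of Ref. [1].

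Call $\tau$ *nonresonant* if $\tau\nu\notin2\pi\mathbb Z$ for every nonzero $\nu\in2h_z\mathbb Z+4J\mathbb Z$. This excludes only countably many periods.

**Theorem 2.** *For all three drives, in every dimension,*

$$
\frac{c_\delta}{\varepsilon^2}\le\ell_*\le\frac C{\delta^2\varepsilon^2}.\tag{15}
$$

*For $H_3$ with nonresonant $\tau$, and every integer $n\ge2$, also*

$$
\ell_*\ge\frac{c_n}{\delta^2\varepsilon^2+\varepsilon^n}.\tag{16}
$$

### A. Quadratic Scaling at Fixed Noise

Write $H=\sum_xa_x$. By Eq. (3),

$$
\mathcal C(\ell)=\frac{\sum_x\langle a_x,\Phi^\ell a_0\rangle}{\sum_x\langle a_x,a_0\rangle},
$$

and the sums converge absolutely. This is also the limit of $\langle H_\Lambda,\Phi^\ell H_\Lambda\rangle/\|H_\Lambda\|^2$ along growing cubes $\Lambda\subset\mathbb Z^d$, where $H_\Lambda=\sum_{x\in\Lambda}a_x$. Theorem 1 gives $|\mathcal C(\ell)|\le2e^{-\Gamma\ell}$, and hence the upper bound in Eq. (15).

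For the lower bound we add a corrector to the energy, a standard device in stochastic averaging [22]. We work on a torus. For extensive observables, $O(\xi)$ denotes a term with operator norm at most $C\xi L^d$ and Hilbert–Schmidt norm at most $C\xi L^{d/2}$. In this subsection the constants may depend on $\delta$.

Since $\mathcal L_VH=-\mathcal L_HV$, the equation $(1-\overline T)Q_1=\mathcal L_VH$ is solved by

$$
Q_1=-\frac{\mathcal L_H}{1-\overline T}\,V .\tag{17}
$$

Without noise, the multiplier $i\nu/(1-\varphi(\nu))$ has poles at the harmonics of the drive. With noise it is smooth on the real axis. Appendix B shows that $Q_1$ is then quasi-local, and that the remainder in the following expansion is bounded uniformly in $L$. For $Q=H+\varepsilon Q_1$, expanding $K$ in $\Phi Q=K(H+\varepsilon\overline TQ_1)$ gives

$$
\Phi Q-Q=\varepsilon^2D+O(\varepsilon^3),\qquad D=\mathcal L_V\big(\tfrac12\mathcal L_VH+\overline TQ_1\big).
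$$

The map $\Phi$ contracts both norms. Summing over cycles therefore yields

$$
\Phi^\ell H-H=\varepsilon^2\sum_{m<\ell}\Phi^mD+O(\varepsilon+\varepsilon^3\ell)=O(\varepsilon+\varepsilon^2\ell).\tag{18}
$$

Thus $1-\mathcal C(\ell)\le C_\delta(\varepsilon+\varepsilon^2\ell)$, which proves the lower bound in Eq. (15) for small $\varepsilon$. For the remaining values it follows from $\ell_*\ge1$.

### B. Ising Model without Quantum Fluctuations

For $H=H_3$, each element of $\mathfrak g$ is a finite sum of finite-range eigenoperators of $\mathcal L_H$, with frequencies in $2h_z\mathbb Z+4J\mathbb Z$. We first construct a finite-order normal form for the noiseless cycle, of the kind used in Ref. [4].

We claim that there are polynomials $X,Z$ in $\varepsilon$, with coefficients in $\mathfrak g$ and no constant term, such that $\mathcal L_HZ=0$ and

$$
e^{-\mathcal L_X}KT_\tau e^{\mathcal L_X}=e^{\mathcal L_Z}T_\tau\pmod{\varepsilon^n}.
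$$

Proceed by induction on the order. By the Baker–Campbell–Hausdorff formula, the first uncorrected term in the exponent is $\varepsilon^jE$ for some $E=\sum_\nu E_\nu\in\mathfrak g$. Adding $\varepsilon^jB$ to $X$ changes $E$ to $E-(1-T_\tau)B$. The choice

$$
B=\sum_{\nu\ne0}\frac{E_\nu}{1-e^{i\tau\nu}}
$$

leaves only $E_0$, which we absorb in $Z$. This proves the claim.

Let $Q^0=H+\varepsilon Q_1^0+\cdots$ be the expansion of $e^{\mathcal L_X}H$ through order $\varepsilon^{n-1}$. The expression $KT_\tau Q^0-Q^0$ is analytic in $\varepsilon$, has a fixed finite range, and vanishes through that order. It is therefore $O(\varepsilon^n)$.

We now restore the noise. On the finitely many frequencies present in $Q^0$, the difference $\overline T-T_\tau$ is $O(\delta^2)$, and it vanishes at frequency zero. Hence

$$
\Phi Q^0-Q^0=\varepsilon(\overline T-T_\tau)Q_1^0+O(\delta^2\varepsilon^2+\varepsilon^n).
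$$

At each of these nonzero frequencies, nonresonance bounds $|1-\varphi(\nu)|$ away from zero, uniformly for $\delta\in[0,1]$. Consequently

$$
Y=(1-\overline T)^{-1}(\overline T-T_\tau)Q_1^0
$$

is well defined and is $O(\delta^2)$. For $Q=Q^0+\varepsilon Y$ the first-order term cancels, leaving $\Phi Q-Q=O(\delta^2\varepsilon^2+\varepsilon^n)$. Summing over cycles,

$$
\Phi^\ell H-H=O\big(\varepsilon+(\delta^2\varepsilon^2+\varepsilon^n)\ell\big),\tag{19}
$$

now with constants independent of $\delta$. This proves Eq. (16) and completes the proof of Theorem 2. ∎

Equations (18) and (19) hold in operator norm. They therefore bound the change of the mean energy density in every initial state.

### C. Thermal Initial Ensemble

From now on $d=1$ and $0<\beta<\infty$. We use three standard facts about finite-range chains [24,25].

1. The Gibbs states on rings converge to a unique equilibrium state $\omega_\beta$. Among translation-invariant states, it is the only maximizer of entropy density minus $\beta$ times energy density. The entropy density is upper semicontinuous.
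2. Any automorphism preserving $\omega_\beta$ commutes with the evolution generated by $H$.
3. If $H'$ is obtained by cutting two bonds of an open chain, then $\|e^{-\beta H/2}e^{\beta H'/2}\|_\infty\le C$ for $\beta\le1$, uniformly in the length and the positions of the cuts.

On a ring, let $E_n$ be the eigenvalues of $H$, let $p_n$ be their Gibbs weights, and put $\nu_{mn}=E_m-E_n$. Let $\mathcal E(\ell)$ be the mean energy density after $\ell$ cycles, starting from $\omega_\beta$ on the infinite chain.

**Theorem 3.** *For each of the three drives and all $\beta,\delta>0$ as above, the limit*

$$
\gamma_\beta=\lim_{L\to\infty}\frac1{2L}\sum_{m,n}(p_n-p_m)\,\nu_{mn}\,|V_{mn}|^2\,\Theta(\nu_{mn}),\qquad\Theta=\frac{1-|\varphi|^2}{|1-\varphi|^2},\tag{20}
$$

*exists and is strictly positive. Moreover,*

$$
\lim_{t\downarrow0}\ \limsup_{\varepsilon\downarrow0}\left|\frac{\mathcal E(\lfloor t/\varepsilon^2\rfloor)-\mathcal E(0)}{t}-\gamma_\beta\right|=0 .\tag{21}
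$$

Thus absorbing a small fixed energy per spin takes of order $\varepsilon^{-2}$ cycles, at every temperature.

*Proof.* By Eq. (17), $D=i[V,B]$ with

$$
B_{mn}=-\frac{i\nu_{mn}}2\,\frac{1+\varphi(\nu_{mn})}{1-\varphi(\nu_{mn})}\,V_{mn}.
$$

The Gibbs expectation of $D$ is $i\sum_{m,n}(p_n-p_m)V_{nm}B_{mn}$. Symmetrizing in $m,n$ replaces $(1+\varphi)/(1-\varphi)$ by its real part, which is $\Theta$. The density of $D$ converges in operator norm as $L\to\infty$ (App. B). Hence the limit (20) exists and is the expectation of that density in $\omega_\beta$.

The function $\Theta$ is continuous and positive, with $\Theta(0)=\delta^2/(3\tau^2)$, and tends to one at infinity. It is therefore bounded below by a positive constant. Consider on $\mathfrak g$ the positive semidefinite form

$$
(A,B)=\lim_{L\to\infty}\frac1L\sum_{m,n}(p_n-p_m)\nu_{mn}A_{nm}B_{mn},
$$

which is the thermal density of $[A,[H,B]]$. If $\gamma_\beta=0$, then $(V,V)=0$, and so $(A,V)=0$ for all $A$ by the Cauchy–Schwarz inequality.

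This says that $\omega_\beta$ is invariant under the flow generated by $\mathcal L_HV$. By fact 2, that flow commutes with $T_t$, so $\mathcal L_H^2V=0$. Antisymmetry then forces $\mathcal L_HV=0$, contradicting $h_z\ne0$. Thus $\gamma_\beta>0$.

To prove Eq. (21), note that a mixture of unitary evolutions cannot lower the entropy of the ring. By subadditivity, the averaged infinite-chain state after any number of cycles has entropy density at least that of $\omega_\beta$. By Eq. (18), its energy density is within $C_\delta(\varepsilon+t)$ of the initial value throughout the first $t/\varepsilon^2$ cycles.

By fact 1, every weak limit of these states as $\varepsilon,t\to0$ equals $\omega_\beta$. The state space is compact, so their expectations of the density of $D$ converge uniformly to $\gamma_\beta$. Inserting this in Eq. (18) gives Eq. (21). ∎

Equation (20) is the Golden Rule, with $\Theta$ the power spectrum of the kick train. Away from the drive harmonics,

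$$
\Theta(\nu)=\frac{\delta^2\nu^2}{12\sin^2(\tau\nu/2)}+O(\delta^4).
$$

For $H_3$, only the frequencies $\pm2h_z$ and $\pm2h_z\pm4J$ contribute, so $\gamma_\beta\asymp\delta^2$ at a nonresonant period.

Near each nonzero harmonic, by contrast, $\Theta$ has a peak whose area tends to $2\pi/\tau$ as $\delta\to0$. A continuous absorption spectrum would therefore give a rate insensitive to weak noise. This suggests an explanation for the behavior of $H_1$ and $H_2$ in Ref. [1], although we do not prove that their spectra are continuous.

At high temperature, the gap controls the relaxation all the way to infinite temperature.

**Theorem 4.** *Suppose that $\beta\le c\,\delta\varepsilon$. Then every local traceless observable $O$ on the infinite chain satisfies*

$$
\mathbb E\,\big|\omega_\beta(O(\ell))\big|^2\le C_O\,e^{-\Gamma\ell/2}\qquad(\ell\ge0).
$$

*For $H_3$ with nonresonant $\tau$ and $|h_z|\ne2|J|$, this holds in the larger range $\beta\le c\,\delta$, independently of $\varepsilon$.*

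The proof is in App. C.

## VI. Conclusion

One random duration per cycle is enough to make these kicked Ising models relax exponentially in the thermodynamic limit. The relaxation rate is at least of order $\delta^2\varepsilon^2$, and the drive without quantum fluctuations attains this order. At fixed noise, all three drives have the Golden Rule exponent. Integrability plays no role in the argument: at small $\varepsilon$, the proof of the gap uses only that $H$ and $V$ generate the three Ising couplings.

Several questions remain open. We have not proved heating at $\delta=0$, and our constants are not optimized. For $H_1$ and $H_2$, the dependence on $\delta$ in Eq. (15) is probably not sharp. At low temperature we determine only the beginning of the heating curve. In particular, the hypothesis of Ref. [1] that subsystems remain thermal throughout heating is not established here.

## Appendix A: Commutator Bounds for the Front

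We prove Eq. (4) for $F=R$. Let $n_y$ project onto a nonidentity letter at site $y$, and put $W_\Lambda=\sum_{y\in\Lambda}\lambda^{y_1}n_y$. We use

$$
R=\int_0^\infty\big(e^{-t}-e^{-tW}\big)\frac{dt}t .
$$

The advantage is that $e^{-tW}$ is a tensor product over sites.

Select one local term from each of $A_1,\dots,A_k$. Merge their overlapping support cubes into disjoint clusters $\Lambda_1,\dots,\Lambda_m$, where $1\le m\le k$. The corresponding nested commutator of $e^{-tW}$ factorizes as

$$
\mathcal D(t)=D_1(t)\otimes\cdots\otimes D_m(t)\otimes e^{-tW_{\rm rest}}.
$$

Here $D_j(t)$ is a nested commutator of $e^{-tW_{\Lambda_j}}$ with the $k_j\ge1$ local generators in that cluster.

Let $\chi_j$ project onto strings that are nontrivial on $\Lambda_j$, and let $w_j$ be the smallest site weight in $\Lambda_j$. Then

$$
w_j\chi_j\le W_{\Lambda_j}\le\xi w_j\chi_j,\qquad\xi=k(2r+1)^d\lambda^{2rk}.
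$$

Each local generator in the cluster has norm at most two. It annihilates the identity string on $\Lambda_j$ and, being antisymmetric, commutes with $\chi_j$. Inside the commutator we may therefore replace $e^{-tW_{\Lambda_j}}$ by $(e^{-tW_{\Lambda_j}}-e^{-tw_j})\chi_j$. It follows that

$$
D_j=\chi_jD_j\chi_j,\qquad\|D_j(t)\|\le4^{k_j}\,t\xi w_j\,e^{-tw_j}.
$$

As quadratic forms, we obtain

$$
\pm\mathcal D(t)\le4^k(t\xi)^m\Big(\prod_jW_{\Lambda_j}\Big)e^{-tW/\xi},
$$

and hence

$$
\pm\int_0^\infty\mathcal D(t)\frac{dt}t\le4^kk!\,\xi^{2k}\prod_j\frac{W_{\Lambda_j}}W .
$$

It remains to sum over the selected local terms. Expand each $W_{\Lambda_j}$ as a sum over sites. Once $m$ and one site in each cluster are specified, there are at most $[k(4rk+1)^d]^k$ possible selections. Since $\sum_y\lambda^{y_1}n_y/W=1$, the total is at most $C_ke^{C_kr}$. ∎

## Appendix B: Locality of the Dressed Energy

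For a translation-invariant traceless observable on a torus, define

$$
\|A\|_{(p)}=\inf\sum_{r\ge0}(1+r)^p\|a^{(r)}_0\|_\infty .
$$

The infimum runs over decompositions $A=\sum_r\sum_xa^{(r)}_x$ into traceless pieces of range $r$. Uniformly in $L$,

$$
\|A\|_\infty\le L^d\|A\|_{(0)},\qquad\|A\|\le CL^{d/2}\|A\|_{(d/2)} .
$$

The second inequality holds because traceless terms with disjoint supports are orthogonal. We also have

$$
\|KA\|_{(p)}=\|A\|_{(p)},\qquad\|\mathcal L_VA\|_{(p)}\le C\|A\|_{(p+d)},\qquad\|T_tA\|_{(p)}\le C_p(1+|t|)^p\|A\|_{(p)} .
$$

For the last inequality, truncate each evolved term at radius $2r+v_1|t|+1$, and bound the remaining shells by Eq. (3).

The only real zero of $1-\varphi$ is the simple zero at $\nu=0$. Therefore

$$
g(\nu)=\frac{i\nu}{(1-\varphi(\nu))(1+\nu^2)^2}
$$

is smooth, and it is integrable together with all its derivatives. Hence $g(\nu)=\int\hat g(t)e^{it\nu}dt$, where $\hat g$ is real and decays faster than any power. Equation (17) becomes

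$$
Q_1=-\int\hat g(t)\,T_t(1-\mathcal L_H^2)^2V\,dt .
$$

Every norm $\|Q_1\|_{(p)}$ is thus bounded uniformly in $L$. The inequalities above give the same conclusion for $D$, and they bound the Taylor remainders used in Eq. (18). Finally, Eq. (3) and dominated convergence show that the densities of $Q_1$ and $D$ converge in operator norm as $L\to\infty$.

## Appendix C: Relaxation of High-Temperature States

We prove Theorem 4. We first establish

$$
\mathbb E\,\|(1-\Pi_n)O(\ell)\|^2\le C_O\,e^{v\ell-n},\tag{C1}
$$

where we may assume $v\ge\Gamma$. For all three drives, Eq. (3) gives this with $v=C$.

For $H_3$, under the stated conditions, we can take $v=C\varepsilon^2$. It suffices to show this for small $\varepsilon$. Let $\varrho(P)$ be the position of the rightmost nonidentity letter of $P$, increased by one if that letter is not $\sigma^z$. For each $n$, the span of the strings with $\varrho\le n$ is invariant under $T_t$. Hence $N=e^\varrho$ commutes with $T_t$.

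For a local term $a_x$, the commutator $[N,\mathcal L_{a_x}]$ vanishes unless the rightmost letter lies in the support cube of $a_x$. It has norm $O(e^x)$ and acts as the identity to the left of that cube. It follows that, for fixed $A\in\mathfrak g$, the forms $\partial_AN$ and $\partial_V\partial_AN$, and their conjugates by $e^{u\mathcal L_V}$, lie between $-CN$ and $CN$.

Since $|h_z|\notin\{0,2|J|\}$, the kick $V$ has no zero-frequency component. By nonresonance, we can solve $B=\overline T^{\,T}(V+B)$ in $\mathfrak g$, with range and strength bounded uniformly in $\delta$. Put $N'=N+\varepsilon\partial_BN$. For small $\varepsilon$ we have $N/2\le N'\le2N$. Moreover,

$$
\mathbb E\,\mathcal U_s^TN'\mathcal U_s\le N+\varepsilon\,\partial_{\overline T^{\,T}(V+B)}N+C\varepsilon^2N\le(1+C'\varepsilon^2)N' .
$$

All expectations here are finite, because $O(\ell)$ is strictly local for this drive. Thus $\mathbb E\langle N\rangle_{O(\ell)}\le C_Oe^{C'\varepsilon^2\ell}$. Markov's inequality, together with the reflected estimate, proves Eq. (C1) with $v=C'\varepsilon^2$.

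Next, let $\rho_n$ be the density matrix of $\omega_\beta$ on $[-n,n]$, relative to the normalized trace. Let $H_{[n]}$ be the Hamiltonian of that interval and put $z_n(\beta)=\operatorname{tr}e^{-\beta H_{[n]}}\ge1$. Fact 3 gives

$$
\rho_n\le C\,\frac{e^{-\beta H_{[n]}}}{z_n(\beta)},\qquad\text{so}\qquad\|\rho_n\|^2\le Cz_n(2\beta).
$$

Split $H_{[n]}$ into even and odd bond terms. Each part is a sum of traceless terms with disjoint supports. The Golden–Thompson and Cauchy–Schwarz inequalities then give $z_n(2\beta)\le e^{C\beta^2(n+1)}$. Hence $\|\rho_n\|\le Ce^{an}$, with $a=C\beta^2$.

For any $r$, telescoping over intervals gives

$$
\omega_\beta(O(\ell))=\langle\rho_r,O(\ell)\rangle+\sum_{n\ge r}\langle\rho_{n+1},(1-\Pi_n)O(\ell)\rangle .
$$

By Eqs. (14) and (C1), the root mean square of this expression is at most

$$
C_O\Big(e^{ar-\Gamma\ell/2}+\sum_{n\ge r}e^{an+(v\ell-n)/2}\Big).
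$$

Choose $r=\lceil4v\ell\rceil$. If $a\le\Gamma/(16v)$, both terms are at most $Ce^{-\Gamma\ell/4}$. This condition holds for $\beta\le c\delta\varepsilon$ when $v=C$, and for $\beta\le c\delta$ when $v=C\varepsilon^2$. ∎

## Appendix D: The Symmetric Drive

The symmetric noisy cycle of Ref. [1] uses the same random duration on both sides of the kick:

$$
\mathcal U_s=T_sKT_s,\qquad s\text{ uniform on }I=\Big[\frac{\tau-\delta}2,\frac{\tau+\delta}2\Big].
$$

We show that, for fixed $\delta>0$ and sufficiently small $\varepsilon$, this drive satisfies

$$
\|\Phi_q^\ell\|\le2e^{-c_\delta\varepsilon^2\ell},\qquad\ell_*\asymp\varepsilon^{-2}.
$$

All constants below may depend on $\delta$.

For the lower bound on $\ell_*$, expand $\Phi=\overline T+\varepsilon\,\mathbb E[T_s\mathcal L_VT_s]+O(\varepsilon^2)$ on the observables of App. B. Here $\overline T=\mathbb E\,T_{2s}$ is the same map as before. The observable $Q=H+\varepsilon\,\mathbb E[T_s]Q_1$ satisfies $\Phi Q-Q=O(\varepsilon^2)$, and the argument of Sec. V A applies.

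For the gap, write $\alpha_tB=T_{-t}BT_t$. We first check that $\alpha_t$ preserves smoothness. By Eq. (3), $T_tA$ is a sum of finite-range pieces whose strengths, beyond twice the range of $A$, decay faster than any exponential. Equation (4) makes the iterated commutators with these pieces summable. Equation (5) extends to such sums by strong convergence of the truncated flows. Differentiating $T_te^{u\mathcal L_A}T_{-t}=e^{u\mathcal L_{T_tA}}$ therefore gives

$$
\partial_A\alpha_tB=\alpha_t\partial_{T_tA}B .
$$

Thus $\alpha_tB$ is smooth, uniformly for bounded $t$.

Let $\|O\|=1$, $O'=\Phi O$ and $\eta_s=\|\mathcal U_sO-O'\|$. Then $\mathbb E\,\eta_s^2=1-\|O'\|^2=\eta^2$. Comparing the expectations of $\alpha_{-s}B$ in $\mathcal U_sO$ and $O'$ gives, for smooth $B$,

$$
\langle\alpha_sB\rangle_O+\varepsilon\langle\alpha_s\partial_VB\rangle_O=\langle\alpha_{-s}B\rangle_{O'}+O(\eta_s+\varepsilon^2).\tag{D1}
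$$

Apply this at $s+u$ with $B$ replaced by $\alpha_{u-s}B$, and at $s$ with $B$ replaced by $\alpha_{-s}B$. The leading terms on the right coincide. Subtract, and average $s$ over the middle half of $I$. For $|u|\le|I|/4$ and $t=2u$, this yields

$$
\langle\alpha_tB-B\rangle_O=O(\eta+\varepsilon).\tag{D2}
$$

By iteration, Eq. (D2) holds for $t$ in any bounded interval.

Put $\Delta(B)=\langle B\rangle_{O'}-\langle B\rangle_O$. Equations (D1) and (D2) imply

$$
\langle(\alpha_s-\alpha_{-s})B\rangle_O+\varepsilon\langle\partial_VB\rangle_O=\Delta(\alpha_{-s}B)+O(\eta_s+\eta+\varepsilon^2).
$$

Let $\Sigma_s=\int_{-s}^s\alpha_t\,dt$. The expression $(\alpha_s-\alpha_{-s})\Sigma_{s'}=\partial_H\Sigma_s\Sigma_{s'}$ is symmetric in $s$ and $s'$. Replacing $B$ by $\Sigma_{s'}B$ and antisymmetrizing therefore removes the first term:

$$
\varepsilon\langle\partial_V(\Sigma_{s'}-\Sigma_s)B\rangle_O=\Delta(\alpha_{-s}\Sigma_{s'}B-\alpha_{-s'}\Sigma_sB)+O(\eta_s+\eta_{s'}+\eta+\varepsilon^2).\tag{D3}
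$$

Choose $u>0$ and an integer $j\ge1$ such that $t_1=ju$ and $t_2=(j+1)u$ lie in the interior of $I$. The polynomials $1+z^j$ and $1+z^{j+1}$ have no common root. Bézout's identity, with $z=\alpha_{2u}$, gives smooth $B_1,B_2$ such that the operator $G_0$ of Eq. (11) is

$$
G_0=\sum_{i=1}^2(\alpha_{t_i}+\alpha_{-t_i})B_i .
$$

In Eq. (D3), take $B=B_i$ and $s'=s+w$. Divide by $w$, average over $s\in[t_i,t_i+w]$, and sum over $i$. As $w\to0$, the operator on the left converges in norm to $\partial_VG_0$. For a sufficiently small fixed $w$, we obtain

$$
\langle\partial_VG_0\rangle_O\le\frac18+\frac{\Delta(\widetilde G)}\varepsilon+C\Big(\frac\eta\varepsilon+\varepsilon\Big),
$$

where $\widetilde G$ is bounded, symmetric, and independent of $O$ and $\varepsilon$.

Taylor's formula and Eq. (D2) also give $\langle\partial_HF_0\rangle_O\le\frac18+C(\eta+\varepsilon)$. For small $\varepsilon$, Eq. (11) now implies

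$$
\frac12\le\frac{\Delta(\widetilde G)}\varepsilon+\frac{C\eta}\varepsilon .
$$

This is Eq. (13) at fixed $\delta$. The rest of Sec. IV C applies, including the extension to replicas, and the upper bound on $\ell_*$ follows as in Sec. V A. ∎

## References

[1] C. Fleckenstein and M. Bukov, *Thermalization and prethermalization in periodically kicked quantum spin chains*, arXiv:2101.04372.

[2] D. A. Abanin, W. De Roeck, and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015).

[3] T. Mori, T. Kuwahara, and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016).

[4] W. De Roeck and V. Verreet, *Very slow heating for weakly driven quantum many-body systems*, arXiv:1911.01998.

[5] D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X **10**, 021032 (2020).

[6] T. Mori, H. Zhao, F. Mintert, J. Knolle, and R. Moessner, Phys. Rev. Lett. **127**, 050602 (2021).

[7] K. Mallayya and M. Rigol, Phys. Rev. Lett. **123**, 240603 (2019).

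[8] T. N. Ikeda and A. Polkovnikov, *Fermi's golden rule for heating in strongly driven Floquet systems*, arXiv:2105.02228.

[9] S. Nandy, A. Sen, and D. Sen, *Aperiodically driven integrable systems and their emergent steady states*, arXiv:1701.07596.

[10] *Fractionalized prethermalization in the one-dimensional Hubbard model*, arXiv:2502.09708.

[11] L. Banchi, D. Burgarth, and M. J. Kastoryano, Phys. Rev. X **7**, 041015 (2017).

[12] O. Scholin, A. S. Matsoukas-Roubeas, and S. Subramanian, *Generating random unitaries by products of conjugated Hamiltonian evolutions*, arXiv:2609.38738.

[13] F. G. S. L. Brandão, A. W. Harrow, and M. Horodecki, Commun. Math. Phys. **346**, 397 (2016).

[14] T. Baer and J. Haah, *Random unitary circuits with constant spectral gap*, arXiv:2607.20919.

[15] B. Bertini, P. Kos, and T. Prosen, Phys. Rev. Lett. **123**, 210601 (2019).

[16] C. W. von Keyserlingk, T. Rakovszky, F. Pollmann, and S. L. Sondhi, Phys. Rev. X **8**, 021013 (2018); A. Nahum, S. Vijay, and J. Haah, Phys. Rev. X **8**, 021014 (2018).

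[17] N. Shiraishi, Europhys. Lett. **128**, 17002 (2019).

[18] J. Gütschow, S. Uphoff, R. F. Werner, and Z. Zimborás, J. Math. Phys. **51**, 015203 (2010).

[19] G. A. Margulis, Probl. Inf. Transm. **9**, 325 (1973); O. Gabber and Z. Galil, J. Comput. Syst. Sci. **22**, 407 (1981).

[20] E. Mourre, Commun. Math. Phys. **78**, 391 (1981).

[21] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).

[22] G. C. Papanicolaou, D. Stroock, and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Ser. III (1977).

[23] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[24] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997), Secs. 5.3 and 6.2.

[25] H. Araki, Commun. Math. Phys. **14**, 120 (1969); **44**, 1 (1975).
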